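\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Rigidity of quadratic $\ell$-adic sheaves\\ and the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify isogeneous quadratic $\ell$-adic sheaves on perfect vector groups of dimension at least two over an algebraically closed field, and on powers $W_n^d$ ($d\geq2$) of Witt groups in odd characteristic. In contrast with the one dimensional case, they have no moduli: such a sheaf is determined by its Heisenberg group. We prove that its automorphism group induces every outer automorphism of the Heisenberg group fixing the center. In particular, for odd $p$, the Weil representation of $Sp_{2r}(\F_p)$ is realized up to a character twist in the cohomology of a surface, for every $r$.

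For arbitrary unipotent commutative groups, we answer Takeuchi's question on the representability of the automorphism group, and we prove the generalized Tate conjecture for his affine supersingular varieties.
\end{abstract}

\section{Introduction}

An even lattice $L$ has a finite invariant, the discriminant form on $L^\vee/L$. For definite lattices this invariant is weak. For indefinite lattices whose rank exceeds the number of generators of $L^\vee/L$ by at least two, the work of Eichler, Kneser and Nikulin shows that the signature and the discriminant form determine $L$, and that every automorphism of the discriminant form lifts to $L$ (\cite[Theorem 1.14.2]{Ni}). This paper proves a geometric counterpart of these two statements.

The role of a lattice is played by an {\it isogeneous quadratic sheaf} $\cQ$ on a perfect connected unipotent commutative group $U$ in characteristic $p$. These sheaves were introduced by Takeuchi \cite{Tak}. He attached to $\cQ$ a finite Heisenberg group $H$, which is a central extension of a finite subgroup $K\subset U$, and proved that $H_c^{\dim U}(U,\cQ)$ is an irreducible representation of $H$. On the additive group, the basic examples come from the Van der Geer--Van der Vlugt curves $z^p-z=xP(x)$, where $P$ is an additive polynomial (\cite{GV}, \cite{ITT1}, \cite{ITT2}). These curves move in families whose dimension grows with $\deg P$. One might expect still more moduli in several variables. Our first result says that there are none.

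We work over an algebraically closed field $k$. Let $W_n$ be the perfection of the group of Witt vectors of length $n$, and let $\tau$ be its Frobenius. For a $W_n$-valued function $h$, let $\cL(h)$ be the associated Artin--Schreier--Witt sheaf. The {\it degree} of $\cQ$ is $|K|$. The {\it order} of $\cQ$ is its order under tensor product, which is the order of the center of $H$.

\begin{thm}(Theorem \ref{class})\label{introclass}
Let $U=W_n^d$ with $d\geq2$, and assume that $p$ is odd or that $n=1$. Two isogeneous quadratic sheaves on $U$ differ by a group automorphism and a translation if and only if they have the same degree and the same order. For odd $p$, each of them is equivalent in this sense to exactly one of
\[
\cL(x_1\cdot\tau^rx_1+x_2^2+\cdots+x_d^2),\qquad r\geq0.
\]
\end{thm}

Thus $H$ determines $\cQ$. Unlike for lattices, no inequality between $d$ and the number of generators of $K$ is needed. Already the following special case shows how much is lost by adding one square.

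\begin{cor}
Let $p$ be odd. The surfaces $z^p-z=xP(x)+y^2$, where $P$ runs through the additive polynomials of degree $p^r$, have isomorphic perfections.
\end{cor}

Our second result concerns the group $Aut_U(\cQ)$ of group automorphisms of $U$ which preserve $\cQ$. In \cite[Appendix C]{Tak}, an action of $H\rtimes Aut_U(\cQ)(k)$ on the cohomology is constructed, and the study of this group and this representation is posed as a problem. The commutator of $H$ makes $K$ a symplectic module. If $p=2$ and $\cQ$ has order $2$, then squaring in $H$ also gives a quadratic form $q$ on $K$. We put $S(\cQ):=O(K,q)$ in this case, and $S(\cQ):=Sp(K)$ otherwise.

\begin{thm}(Theorem \ref{surj} and Corollary \ref{weil})\label{introsurj}
Let $U$ be as in Theorem \ref{introclass}. For every isogeneous quadratic sheaf $\cQ$ on $U$, the map $Aut_U(\cQ)(k)\to S(\cQ)$ is surjective. If $p$ is odd and $(-1)^\ast\cQ\cong\cQ$, then $H_c^{\dim U}(U,\cQ)$ is, up to a character of $Aut_U(\cQ)(k)$, the inflation of the Heisenberg--Weil representation of $H\rtimes Sp(K)$.
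\end{thm}

The closest earlier constructions are those of Imai--Tsushima \cite{IT} for unitary groups and of Tsushima for general linear groups (see \cite[Example C.6]{Tak}). They use linear automorphisms, and the dimension of the variety grows with the rank of the group. Gurevich--Hadani \cite{GH} geometrize the Weil representation in another sense, by a sheaf giving its kernel. In Theorem \ref{introsurj}, the full group $Sp_{2r}(\F_p)$ is reached with $\dim U=2$ for all $r$. It appears as a quotient of an infinite group, whose elements involve Frobenius and its inverse.

Takeuchi also asks whether $Aut_U(\cQ)$ is representable. We settle this for all $U$.

\begin{thm}(Theorem \ref{rep})
Let $\cQ$ be any quadratic sheaf on any perfect unipotent commutative group $U$. Then $Aut_U(\cQ)$ is representable by a perfect scheme if and only if $\dim U\leq1$.
\end{thm}

Finally, we consider the affine supersingular varieties of \cite[5.3]{Tak}. We show that their cohomology in even degree is spanned by algebraic cycles, and that their cohomology in degree $2j+1$ has coniveau $j$ (Theorem \ref{cycles}). This is what the generalized Tate conjecture predicts from supersingularity.

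The proofs of Theorems \ref{introclass} and \ref{introsurj} go as follows. By a result of \cite{Tak}, the sheaf $\cQ$ is the pullback of a non-degenerate one under an isogeny $U\to V$. The non-degenerate case reduces to ordinary linear algebra, because isotropic subgroups exist in dimension at least two. The latter fact is due to Boyarchenko \cite[A.11]{Bo}, and Datta \cite{Da} used isotropic subgroups to compute the Witt class attached to a skew-symmetric biextension. The isogeny is described by a finite tuple of points of $V$. The new ingredient is that the orthogonal group of $V$ is transitive on sufficiently independent tuples of any given length, and even on a certain covering of the space of such tuples. The use of open orbits here follows the theory of infinitely transitive actions \cite{AFKKZ}. The uniform bound $d\geq2$ is reminiscent of Stafford's theorems on the Weyl algebras \cite{St}.

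The classification is geometric. We do not classify forms over a given finite field, and we do not treat $W_n^d$ for $p=2$ and $n\geq2$. Our results do not bear on the open problem of finding supersingular curves of every genus in odd characteristic.

Section 2 recalls what we need from \cite{Tak} and proves an interpolation lemma. Section 3 treats the non-degenerate case, and Section 4 proves the transitivity. The two main theorems are proved in Section 5. Section 6 deals with arbitrary unipotent groups. The appendix contains an explicit example.

\section*{Convention and Notation}

We fix an algebraically closed field $k$ of characteristic $p>0$ and a prime $\ell\neq p$. Schemes are perfect $k$-schemes, and sheaves are $\Ql$-sheaves considered up to isomorphism.

\begin{itemize}
\item A {\it perfect unipotent commutative group} is the perfection of a connected smooth unipotent commutative group over $k$. We write $U^\ast$ for the dual of such a group $U$. Its points are the multiplicative sheaves on $U$.
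\item We fix $n\geq1$ and put $W:=W_n$ and $\G:=W_1$. The map $\wp:=\tau-1\colon W\to W$ is an \'etale isogeny with kernel $\Z/p^n\Z$.
\item We fix an injective character $\psi$ of $\Z/p^n\Z$. For $h\colon X\to W$, the sheaf $\cL(h)$ is defined by $\psi$ and the torsor $\wp z=h$. We write $h\sim h'$ if $h-h'\in\wp(W(X))$. This is equivalent to $\cL(h)\cong\cL(h')$.
\item Elements of $W(k)^d$ are {\it independent} if their reductions in $k^d$ are linearly independent over $\F_p$. They then form a basis of a free $\Z/p^n\Z$-module.
\item We write $\varepsilon_1,\varepsilon_2,\dots$ for standard basis vectors.
\end{itemize}

\tableofcontents

\section{Preliminaries}

\subsection{Quadratic sheaves and Heisenberg groups}\label{recall}

Let $U$ be a perfect unipotent commutative group. An invertible sheaf $\cQ$ on $U$ is {\it quadratic} if
\[
\cB_\cQ(x,y):=\cQ(x+y)\otimes\cQ(x)^{-1}\otimes\cQ(y)^{-1}
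\]
is multiplicative in each variable. Then $x\mapsto\cB_\cQ(x,-)$ is a homomorphism $l_\cQ\colon U\to U^\ast$. The sheaf $\cQ$ is {\it isogeneous} if $l_\cQ$ is an isogeny, and {\it non-degenerate} if $l_\cQ$ is an isomorphism. A group isomorphism compatible with given bimultiplicative sheaves is called an {\it isometry}.

Suppose that $\cQ$ is isogeneous. Put $K:=\ker l_\cQ(k)$, and let $C\to U$ be the cyclic covering defined by $\cQ$, with group $Z$ and injective character $\chi\colon Z\to\Ql^\times$. We use the following results of Takeuchi.

\begin{thm}(\cite[Theorem 4.2, Lemmas 5.1, 5.2, C.5, Corollary 5.3, Proposition 5.5]{Tak})\label{tak}
\begin{enumerate}
\item The covering $C\to U^\ast$ is Galois. Its group $H$ has center $Z$, and $H/Z=K$. The commutator induces a perfect alternating pairing on $K$.
\item The cohomology $H^i_c(U,\cQ)$ vanishes for $i\neq\dim U$. In degree $\dim U$, it is the irreducible representation of $H$ with central character $\chi$.
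\item Let $A\subset K$ be a maximal isotropic subgroup and $\widetilde A\subset H$ its inverse image. An extension of $\chi$ to $\widetilde A$ defines a non-degenerate quadratic sheaf on $U/A$ whose pullback to $U$ is $\cQ$.
\item The action of $Aut_U(\cQ)(k)$ on $U$ lifts to $C$. The lifted action normalizes $H$ and centralizes $Z$. Hence $H\rtimes Aut_U(\cQ)(k)$ acts on $H_c^{\dim U}(U,\cQ)$.
\end{enumerate}
\end{thm}

Here $Aut_U(\cQ)(S)$ is the group of automorphisms $g$ of the group scheme $U_S$ with $g^\ast\cQ_S\cong\cQ_S$. Since $K$ acts on $U$ by translations, the action on $H/Z$ in 4.\ is the restriction to $K$ of the action on $U$.

We also use the following observation (cf.\ \cite[Lemma 4.3]{Tak}). If $\cB_{\cQ_1}\cong\cB_\cQ$, then $\cQ_1\otimes\cQ^{-1}$ is multiplicative. As $l_\cQ$ is surjective, there is $u\in U(k)$ such that
\begin{equation}\label{transl}
\cQ_1(x)\cong\cQ(x)\otimes\cB_\cQ(u,x)\cong\cQ(x+u).
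\end{equation}

\subsection{Bimultiplicative sheaves on $W^d$}

The endomorphism ring of $W$ is the twisted Laurent polynomial ring
\[
R:=W(k)\{\tau,\tau^{-1}\},
\]
and $v\mapsto\cL(vx)$ is an isomorphism $W\to W^\ast$. These facts are standard (\cite{Beg}). They follow by d\'evissage from the case $n=1$, for which see \cite[1.2 and 4.1]{Da}. The ring $R/pR$ is a left and right principal ideal domain, and each of its non-zero elements acts surjectively on $k$.

Define an anti-involution of $R$ by $(c\tau^i)^\ast:=\tau^{-i}c$. From $\tau h\sim h$ we get
\begin{equation}\label{adj}
x\cdot(ay)\sim(a^\ast x)\cdot y\qquad(a\in R).
\end{equation}
This remains true when the coefficients of $a$ are regarded as variables. For a matrix over $R$, let $\ast$ denote the conjugate transpose. Put
\[
b(x,y):=x_1y_1+\cdots+x_dy_d\qquad(x,y\in W^d).
\]
The bimultiplicative sheaves on $W^d\times W^d$ are the sheaves $\cL(b(x,My))$, for unique $M\in M_d(R)$. Such a sheaf is symmetric if and only if $M^\ast=M$. If it is $\cB_\cQ$, then $l_\cQ$ is identified with $M$. Pulling back by $g\in GL_d(R)$ replaces $M$ by $g^\ast Mg$.

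\begin{lm}\label{free}
Let $\cQ$ be an isogeneous quadratic sheaf on $U=W^d$. Then $K$ is a free $\Z/p^n\Z$-module of even rank $2r$, and every basis of $K$ is independent.
\end{lm}
\begin{proof}
On each quotient $p^iU/p^{i+1}U\cong\G^d$, the matrix $M$ acts by its reduction $\overline M$. Taking $i=n-1$, we see that $\overline K:=\ker\overline M$ is finite, so that $\overline M$ is surjective. It follows that $K\to\overline K$ is surjective and that $|K|=|\overline K|^n$. Lifts of a basis of $\overline K$ are independent, and by counting they generate $K$. Thus $K$ is free and $K/pK=\overline K$. The rank is even by Theorem \ref{tak}.1.
\end{proof}

\subsection{Interpolation}

For $c=(c_1,\dots,c_N)\in W^N$, we put
\begin{equation}\label{sc}
s_c:=\sum_{j=1}^N(c_j\tau^j-\tau^{-j}c_j).
\end{equation}
We have $s_c^\ast=-s_c$, and $x\cdot s_cx\sim0$ by (\ref{adj}). The second part of the next lemma says that these skew operators can take arbitrary values at independent points.

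\begin{lm}\label{interp}
Let $x_1,\dots,x_m\in W(k)$ be independent.
\begin{enumerate}
\item The map $R\to W(k)^m$, $a\mapsto(ax_i)_i$, is surjective. The quotient of $W$ by the subgroup generated by the $x_i$ is isomorphic to $W$.
\item The map $W(k)^{2m}\to W(k)^m$, $c\mapsto(s_cx_i)_i$, is surjective.
\end{enumerate}
\end{lm}
\begin{proof}
1. The Moore matrix $(\tau^jx_i)$, where $0\leq j<m$, is invertible modulo $p$, hence invertible. This proves the surjectivity. It also gives an element $a=\tau^m-\sum_{0\leq j<m}c_j\tau^j$ which kills all the $x_i$. The reduction of $a$ is surjective on $\G$ and has at most $p^m$ zeros. Hence $a\colon W\to W$ is surjective and its kernel has at most $p^{nm}$ elements. So the kernel is generated by the $x_i$.

2. The map is a homomorphism $W^{2m}\to W^m$, so it suffices to treat its reduction modulo $p$. Let $n=1$. If the image is a proper subgroup, then the dual homomorphism has infinite kernel. By (\ref{adj}), a point $y\in k^m$ of this kernel satisfies
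\[
\sum_{i=1}^m(y_ix_i^{p^j}-x_iy_i^{p^j})=0\qquad(1\leq j\leq2m).
\]
Let $X\subset X'$ be the $\F_p$-spans of the $x_i$, and of the $x_i$ and $y_i$, respectively. Since $\dim X'\leq2m$, the Moore determinant shows that
\[
X'\otimes_{\F_p}X'\to k^{2m},\qquad u\otimes v\mapsto(uv^{p^j})_{1\leq j\leq2m},
\]
is injective. Therefore $\sum y_i\otimes x_i=\sum x_i\otimes y_i$. Projecting the first factor to $X'/X$, we obtain $y_i\in X$ for all $i$. Thus the kernel is finite.
\end{proof}

\section{Isotropic subgroups and the non-degenerate case}

A subgroup $I\subset U$ is {\it isotropic} for a bimultiplicative sheaf $\cB$ if $\cB|_{I\times I}$ is trivial. The following lemma goes back to \cite[A.11]{Bo}. We include its short proof.

\begin{lm}\label{iso}
Let $\cB$ be a symmetric bimultiplicative sheaf on $U\times U$, where $U$ is a perfect unipotent commutative group of dimension at least $2$. Then $U$ has an isotropic closed subgroup isomorphic to $\G$. If $U=\G^d$, this subgroup can be taken to be a direct factor.
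\end{lm}
\begin{proof}
If $pU\neq0$, choose $I\subset pU$ isomorphic to $\G$. The map $U\to I^\ast$ defined by $\cB$ kills $pU$, so $I$ is isotropic.

If $pU=0$, then $U\cong\G^d$. Take $n=1$, and let $M=\sum_{|h|\leq h_0}M_h\tau^h$ be the matrix of $\cB$. Consider a column vector $e=\sum_{i=0}^N\tau^iu_i\in R^d$ with unknown $u_i\in k^d$. For $m\geq0$, the coefficient of $\tau^m$ in $e^\ast Me$ is a homogeneous polynomial of degree $1+p^m$ in the coordinates of the $u_i$. It vanishes identically if $m>N+h_0$. As $e^\ast Me$ is self-adjoint, the equation $e^\ast Me=0$ amounts to $N+h_0+1$ homogeneous equations in $d(N+1)$ unknowns. For large $N$, there is a solution $e\neq0$. Write $e=e_0a$, where $a\in R$ and $e_0$ generates a direct summand of $R^d$. Since $R$ is a domain, $e_0^\ast Me_0=0$.
\end{proof}

\begin{pr}\label{nondeg}
Assume that $p$ is odd or that $n=1$. Let $\cB$ be a symmetric bimultiplicative sheaf on $W^d\times W^d$ whose matrix $M$ is invertible.
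\begin{enumerate}
\item If $p$ is odd or if $\cB(x,x)$ is non-trivial, then $\cB$ is isometric to $\cL(b)$.
\item Otherwise, $d$ is even and $\cB$ is isometric to the sheaf defined by the standard alternating form on $k^d$.
\end{enumerate}
\end{pr}
\begin{proof}
First let $n=1$. We show by induction on $d$ that $M$ is congruent to a matrix with entries in $k$. If $d=1$, then $M$ is a self-adjoint unit $c\tau^i$, so $i=0$. Let $d\geq2$. By Lemma \ref{iso} and the invertibility of $M$, there are $e,e'\in R^d$ with $e^\ast Me=0$ and $e^\ast Me'=1$. Write $e'^\ast Me'=c+a+a^\ast$ with $c\in k$ and $a\in R$. The Gram matrix of $e$ and $e'-ea$ is $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$. It is invertible, so these vectors span an orthogonal direct summand. The complement is free of rank $d-2$, and the induction hypothesis applies to it.

An invertible symmetric matrix over $k$ is congruent to the identity, unless $p=2$ and it is alternating. For $p=2$, it is alternating exactly when $\cB(x,x)$ is trivial. This proves the case $n=1$.

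Let $p$ be odd and $n$ arbitrary. Lifting a change of basis, we may assume that $M\equiv1$ modulo $p$. If $M\equiv1$ modulo $p^j$, then $g:=1-(M-1)/2$ satisfies $g^\ast Mg\equiv1$ modulo $p^{2j}$. We conclude by iteration.
\end{proof}

\section{Transitivity of the orthogonal group}\label{sectrans}

In this section and the next, we assume that $d\geq2$, and that $p$ is odd or $n=1$. Put $V:=W^d$ and
\[
O:=\{g\in GL_d(R)\mid g^\ast g=1\}.
\]
This is the group of isometries of $(V,\cL(b))$.

\subsection{A covering of the space of tuples}

For $g\in O$, there is a unique morphism $\beta_g\colon V\times V\to W$ with
\[
\wp\beta_g(x,y)=b(gx,gy)-b(x,y),\qquad\beta_g(0,0)=0.
\]
A morphism from a connected scheme to $\ker\wp$ is constant. Hence $\beta_g$ is symmetric and biadditive, and
\begin{equation}\label{cocycle}
\beta_{gh}(x,y)=\beta_g(hx,hy)+\beta_h(x,y).
\end{equation}

If $p=2$, put $w:=(1,\dots,1)\in V(k)$. Then $b(x,x)\sim b(w,x)$, so every element of $O$ fixes $w$. By (\ref{cocycle}), $g\mapsto\beta_g(w,w)$ is a homomorphism $O\to\F_2$.

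\begin{df}
Put $D:=0$ if $p$ is odd, and $D:=\F_2w$ if $p=2$.
\begin{enumerate}
\item A tuple $v=(v_1,\dots,v_m)$ in $V(k)$ is {\rm admissible} if the images of the $v_i$ in $k^d/D$ are linearly independent over $\F_p$.
\item Let $Y_m$ be the scheme of pairs $(v,z)$, where $v\in V^m$ and $z=(z_{ij})$ is a symmetric $m\times m$ matrix with entries in $W$ such that $\wp z_{ij}=b(v_i,v_j)$. Let $Y_m^\circ\subset Y_m(k)$ be the set of points with $v$ admissible.
\end{enumerate}
\end{df}

By (\ref{cocycle}), the group $O$ acts on $Y_m$ by
\[
g(v,z):=\bigl((gv_i)_i,\ (z_{ij}+\beta_g(v_i,v_j))_{i,j}\bigr).
\]
This action preserves $Y_m^\circ$. The goal of this section is the following result.

\begin{thm}\label{trans}
There is a subgroup $E\subset O$ which acts transitively on $Y_m^\circ$ for every $m\geq0$. If $p=2$, it can be chosen so that $\beta_g(w,w)=0$ for all $g\in E$.
\end{thm}

\begin{lm}\label{irred}
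The scheme $Y_m$ is irreducible.
\end{lm}
\begin{proof}
The map $Y_m\to V^m$ is a torsor under a finite abelian $p$-group. As $V^m$ is normal, it suffices to show that $Y_m$ is connected. For this we check that every character of order $p$ gives a non-trivial covering. Such a covering is the Artin--Schreier covering defined by the reduction of $\sum_{i\leq j}\lambda_{ij}b(v_i,v_j)$, where the $\lambda_{ij}\in\F_p$ are not all zero. This reduction is a non-zero homogeneous polynomial of degree $2$. It cannot be of the form $h^p-h$, because for non-constant $h$ the latter has terms of at least two different positive degrees.
\end{proof}

\subsection{Transvections}

We define vectors $e_1,\dots,e_t\in R^d$, where $t=2(d-1)$. For odd $p$, choose $\iota\in W(k)$ with $\iota^2=-1$, and take the vectors
\[
\varepsilon_j+\varepsilon_{j+1}\iota,\qquad\varepsilon_j-\varepsilon_{j+1}\iota\qquad(1\leq j<d).
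\]
For $p=2$, take the vectors
\[
\varepsilon_j+\varepsilon_{j+1},\qquad\varepsilon_j+\varepsilon_{j+1}\tau\qquad(1\leq j<d).
\]
We regard $e_\alpha$ as a homomorphism $W\to V$, and put $\varphi_\alpha:=e_\alpha^\ast\colon V\to W$.

\begin{lm}\label{lines}
\begin{enumerate}
\item We have $\varphi_\alpha e_\alpha=0$ for all $\alpha$.
\item The map $\sum_\alpha e_\alpha\colon W^t\to V$ is surjective.
\item Join $\alpha$ and $\alpha'$ by an edge if $\varphi_{\alpha'}e_\alpha\notin pR$. The resulting graph is connected.
\item The common kernel of the reductions of the $\varphi_\alpha$ on $k^d$ is $D$.
\end{enumerate}
\end{lm}
\begin{proof}
Assertion 1.\ follows from $1+\iota^2=0$ for odd $p$, and from $1+1=1+\tau^{-1}\tau=0$ for $p=2$. The two vectors with index $j$ map $W^2$ onto the corresponding coordinate plane, which gives 2. Their pairing is $2$ or $1+\tau^{\pm1}$. The pairing of the first vector with index $j$ and the first vector with index $j+1$ is $\iota$ or $1$. This gives 3. For odd $p$, the equations in 4.\ are $x_j\pm\iota x_{j+1}=0$. For $p=2$, they are $x_j=x_{j+1}=x_{j+1}^{1/2}$.
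\end{proof}

With $s_c$ as in (\ref{sc}), we put
\[
T_\alpha(c):=1+e_\alpha s_c\varphi_\alpha .
\]
By Lemma \ref{lines}.1, its inverse is $1-e_\alpha s_c\varphi_\alpha=T_\alpha(c)^\ast$. Thus $T_\alpha(c)\in O$. We let $E$ be the group generated by all the $T_\alpha(c)$ with $c\in W(k)^N$ and $N\geq1$.

Since (\ref{adj}) holds with variable coefficients, we have $b(T_\alpha(c)x,T_\alpha(c)y)\sim b(x,y)$ as functions of $(c,x,y)\in W^N\times V\times V$. Therefore $\beta_{T_\alpha(c)}(x,y)$ is a morphism in $(c,x,y)$. Consequently, $(c,y)\mapsto T_\alpha(c)y$ is a morphism $W^N\times Y_m\to Y_m$.

\begin{proof}[Proof of Theorem \ref{trans}]
If $p=2$, then $c\mapsto\beta_{T_\alpha(c)}(w,w)$ is an $\F_2$-valued morphism which vanishes at $c=0$. Hence it is zero, and the last assertion follows.

We prove the transitivity, assuming that $m\geq1$. Call a tuple $v$ {\it general} if $\varphi_\alpha v_1,\dots,\varphi_\alpha v_m$ are independent for every $\alpha$.

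\smallskip
{\it Step 1. The orbit of an admissible tuple contains a general tuple.}

Let $N_\alpha(v)\subset\F_p^m$ be the space of linear relations among the reductions of the $\varphi_\alpha v_i$. Choose $v$ in the orbit so that $\sum_\alpha\dim N_\alpha(v)$ is minimal. Suppose that $\alpha$ and $\alpha'$ are joined by an edge and that there is $\lambda\in N_{\alpha'}(v)\setminus N_\alpha(v)$. Put $v(c):=T_\alpha(c)v$ for $c\in W(k)^2$.

There are only finitely many possible relations, and each is a closed condition on $c$. So on an open neighborhood of $c=0$, we have $N_{\alpha''}(v(c))\subset N_{\alpha''}(v)$ for all $\alpha''$. On the other hand, modulo $p$ we have
\[
\sum_i\lambda_i\varphi_{\alpha'}v_i(c)=(\varphi_{\alpha'}e_\alpha)(s_cx),\qquad x:=\sum_i\lambda_i\varphi_\alpha v_i\neq0.
\]
By Lemma \ref{interp}.2, this is non-zero for some $c$, hence on a non-empty open set. For $c$ in both open sets, the tuple $v(c)$ contradicts the minimality.

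By Lemma \ref{lines}.3, all the $N_\alpha(v)$ are therefore equal. Their intersection is zero by Lemma \ref{lines}.4 and admissibility. Thus $v$ is general.

\smallskip
{\it Step 2. If $v$ is general, the orbit of $y=(v,z)$ contains the $k$-points of a non-empty open subset of $Y_m$.}

Consider the morphism
\[
\Phi\colon(W^{2m})^t\to Y_m,\qquad(c^{(1)},\dots,c^{(t)})\mapsto T_t(c^{(t)})\cdots T_1(c^{(1)})y.
\]
For $a=(a^{(1)},\dots,a^{(t)})\in(W(k)^m)^t$, define tuples $v^{(\alpha)}$ by $v^{(0)}:=v$ and
\[
v_i^{(\alpha)}:=v_i^{(\alpha-1)}+e_\alpha a_i^{(\alpha)}.
\]
Let $\Omega$ be the set of those $a$ for which $(\varphi_\alpha v_i^{(\alpha-1)})_i$ is independent for every $\alpha$. It is open, and it contains $0$ because $v$ is general. If $a\in\Omega$, then Lemma \ref{interp}.2 provides $c^{(\alpha)}$ with $T_\alpha(c^{(\alpha)})v^{(\alpha-1)}=v^{(\alpha)}$. By Lemma \ref{lines}.2, the tuples $v^{(t)}$ with $a\in\Omega$ are dense in $V^m$.

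Hence the composite of $\Phi$ with the finite map $Y_m\to V^m$ is dominant. By Lemma \ref{irred}, $\Phi$ is dominant. Its image is constructible, and so contains a non-empty open subset.

\smallskip
By these two steps and Lemma \ref{irred}, any two orbits in $Y_m^\circ$ meet.
\end{proof}

\section{Quadratic sheaves on $W^d$ and their automorphisms}

We keep the assumptions of Section \ref{sectrans}. Let $\cQ$ be an isogeneous quadratic sheaf on $U=W^d$, and let $2r$ be the rank of $K$. If $p=2$, then $\cQ^{-2}\cong\cB_\cQ(x,x)$, and so $\cQ$ has order $2$ or $4$.

We call $\cQ$ {\it of orthogonal type} if $p=2$ and $\cQ$ has order $2$. Then $Z=\F_2$, and squaring in $H$ defines a quadratic form $q\colon K\to\F_2$ whose polarization is the commutator pairing. Recall that $S(\cQ)$ is $O(K,q)$ in this case, and $Sp(K)$ otherwise. Every automorphism of $H$ fixing $Z$ induces an element of $S(\cQ)$.

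\subsection{Frames}

\begin{df}
A {\rm frame} of $\cQ$ is the first half $(a_1,\dots,a_r)$ of a symplectic basis of $K$. If $\cQ$ is of orthogonal type, we require moreover that $r\geq1$, $q(a_r)=1$, and $q(a_i)=0$ for $i<r$.
\end{df}

Frames exist unless $\cQ$ is of orthogonal type and $r=0$. Indeed, in the orthogonal case a vector with $q\neq0$ lies in a maximal isotropic subgroup for the commutator pairing, and $q$ is linear on this subgroup. The group $S(\cQ)$ permutes the frames.

For an independent tuple $v=(v_1,\dots,v_r)$ in $V(k)$, we define a group
\[
U(v):=\{(x,\zeta)\in V\times W^r\mid\wp\zeta_i=b(v_i,x)\text{ for all }i\}.
\]
Let $f\colon U(v)\to V$ be the projection. We equip $U(v)$ with the pullback of $\cL(b)$ by $f\times f$. An element $g\in O$ defines an isometry
\begin{equation}\label{lift}
\tilde g\colon U(v)\to U(gv),\qquad(x,\zeta)\mapsto\bigl(gx,(\zeta_i+\beta_g(v_i,x))_i\bigr),
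\end{equation}
which sends $(0,\varepsilon_i)$ to $(0,\varepsilon_i)$.

\begin{lm}\label{model}
Let $(a_i)$ be a frame of $\cQ$.
\begin{enumerate}
\item There are an independent tuple $v$ and an isometry $(U,\cB_\cQ)\to U(v)$ which sends $a_i$ to $(0,\varepsilon_i)$. It identifies $K$ with $f^{-1}(\langle v_1,\dots,v_r\rangle)$.
\item If $\cQ$ is not of orthogonal type, then $v$ is admissible. If it is, then $v_r=w$, and $(v_1,\dots,v_{r-1})$ is admissible.
\end{enumerate}
\end{lm}
\begin{proof}
Put $A:=\langle a_1,\dots,a_r\rangle$. We first check that $U/A\cong W^d$. The $a_i$ are independent by Lemma \ref{free}. As $k$ is infinite, a change of coordinates in $GL_d(W(k))$ makes their first coordinates independent. By Lemma \ref{interp}.1, automorphisms of the form $x_j\mapsto x_j-ax_1$ then move $A$ into the first factor, and $W/A\cong W$.

Choose an extension $\rho$ of $\chi$ to $\widetilde A$, and let $\cQ'$ be the non-degenerate sheaf on $U/A$ given by Theorem \ref{tak}.3. Suppose for the moment that $p=2$. Then $\cB_{\cQ'}(x,x)\cong\cQ'^{-2}$. If $\cQ$ has order $4$, the pullback of this sheaf to $U$ is non-trivial. If $\cQ$ has order $2$, this sheaf is attached to the character $\rho^{-2}=(-1)^q$ of $A$, which is non-trivial. So for every $p$, Proposition \ref{nondeg}.1 identifies $(U/A,\cB_{\cQ'})$ with $(V,\cL(b))$.

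Push out the extension $0\to A\to U\to V\to0$ along the $i$-th coordinate $A\to\Z/p^n\Z$. By duality (\cite[Lemmas 2.8 and 2.9]{Tak}), the result is the extension $\wp\zeta=b(v_i,x)$ for a unique $v_i\in V(k)$. This gives the isometry $U\cong U(v)$. Since $U$ is connected, every character of $A$ of order $p$ gives a non-trivial extension. Thus $v$ is independent.

A multiplicative sheaf on $V$ becomes trivial on $U$ if and only if it comes from a character of $A$. Hence $f^\ast\cL(b(u,-))$ is trivial if and only if $u\in\langle v_1,\dots,v_r\rangle$. This gives the description of $K$.

Assertion 2.\ is clear for odd $p$. For $p=2$, we have $\cL(b(w,x))\cong\cQ'^{-2}$. By the second paragraph, $w\notin\langle v_1,\dots,v_r\rangle$ if $\cQ$ has order $4$. If $\cQ$ has order $2$, then $w=v_r$, since $q|_A$ is the $r$-th coordinate.
\end{proof}

\subsection{The classification}

\begin{thm}\label{class}
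Let $\cQ_1$ and $\cQ_2$ be isogeneous quadratic sheaves on $U$ of the same degree. If $p=2$, assume that they have the same order. Then there are $\gamma\in GL_d(R)$ and $u\in U(k)$ such that $\cQ_2(\gamma x)\cong\cQ_1(x+u)$.
\end{thm}
\begin{proof}
By (\ref{transl}), it suffices to find an isometry between $\cB_{\cQ_1}$ and $\cB_{\cQ_2}$. If the sheaves are of orthogonal type and $r=0$, this is Proposition \ref{nondeg}.2. Otherwise, choose frames, and let $v$ and $v'$ be the tuples given by Lemma \ref{model}. By Theorem \ref{trans}, there is $g\in O$ with $gv=v'$. Here we take $m=r$, except in the orthogonal case, where we take $m=r-1$ and use $gw=w$. Then $\tilde g$ in (\ref{lift}) is the required isometry.
\end{proof}

The degree and the order are clearly invariants. For odd $p$, the sheaf displayed in Theorem \ref{introclass} has matrix ${\rm diag}(\tau^r+\tau^{-r},2,\dots,2)$, and hence degree $p^{2rn}$. So Theorem \ref{introclass} follows. Its corollary follows by passing to the coverings defined by the sheaves $\cL(xP(x)+y^2)$, all of which have degree $p^{2r}$.

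\begin{rmk}\label{dimone}
{\rm The assumption $d\geq2$ is necessary. The automorphisms of $\G$ are the $c\tau^i$, and they form a solvable group. So Theorem \ref{introsurj} fails on $\G$ for large $r$. For odd $p$, the sheaves $\cL(x^{p+1})$ and $\cL(x^{p+1}+x^2)$ have the same degree but are not equivalent, since only one of their matrices has a non-zero constant term.}
\end{rmk}

\subsection{Action of $Aut_U(\cQ)$ on the Heisenberg group}

\begin{thm}\label{surj}
The restriction map $Aut_U(\cQ)(k)\to S(\cQ)$ is surjective.
\end{thm}

In characteristic $2$, we need to pass from isometries of $\cB_\cQ$ to automorphisms of $\cQ$.

\begin{lm}\label{refine}
Let $p=2$ and $r\geq1$. Then $Aut_U(\cQ)(k)$ and the isometry group of $\cB:=\cB_\cQ$ have the same image in ${\rm Aut}(K)$.
\end{lm}
\begin{proof}
It suffices to show that the isometries which fix $K$ pointwise act transitively on the set of quadratic sheaves $\cQ_1$ with $\cB_{\cQ_1}\cong\cB$.

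Let $e\colon\G\to U$ be a homomorphism with isotropic image. Define $\varphi\colon U\to\G$ by $\cB(ey,x)\cong\cL(y\varphi(x))$. Then $\varphi e=0$ and $\varphi(K)=0$. The sheaf $e^\ast\cQ_1$ is multiplicative, say $\cL(\delta y)$ with $\delta\in k$. For $c\in k$, the map $T:=1+ec\varphi$ is an automorphism which fixes $K$ pointwise, and
\[
\cQ_1(Tx)\cong\cQ_1(x)\otimes\cL\bigl(\delta c\varphi(x)+c\varphi(x)^2\bigr)\cong\cQ_1(x)\otimes\cB\bigl(e(\delta c+\sqrt c),x\bigr).
\]
In particular, $T$ is an isometry. The map $c\mapsto\delta c+\sqrt c$ is surjective. So we can twist $\cQ_1$ by $\cB(u,-)$ for any $u\in e(k)$.

Identify $U$ with some $U(v)$. By Lemma \ref{lines}, the neutral components of the $f^{-1}(e_\alpha(\G))$ are isotropic copies of $\G$ which generate $U$. Thus we can twist by $\cB(u,-)$ for any $u\in U(k)$. We conclude by (\ref{transl}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
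We may assume that $r\geq1$. Let $\Gamma\subset S(\cQ)$ be the image. It suffices to show that $\Gamma$ is transitive on the frames and contains the stabilizer in $S(\cQ)$ of one frame.

Complete a frame $(a_i)$ to a symplectic basis by $a^\vee_1,\dots,a^\vee_r$. Its stabilizer in $Sp(K)$ consists of the maps $a^\vee_j\mapsto a^\vee_j+\sum_i\sigma_{ij}a_i$ with $\sigma$ symmetric. It has order $p^{nr(r+1)/2}$. In the orthogonal case, such a map preserves $q$ if and only if $\sigma_{jj}=\sigma_{rj}$ for all $j<r$. So the stabilizer in $O(K,q)$ has order $2^{r(r-1)/2+1}$.

We will use the following consequence of (\ref{lift}) and Lemma \ref{model}.1. If $g\in O$ fixes every $v_i$, then $\tilde g$ is an isometry of $U(v)$ which fixes the frame, and
\begin{equation}\label{detect}
\text{the action of $\tilde g$ on $K$ determines the matrix $(\beta_g(v_i,v_j))_{1\leq i,j\leq r}$.}
\end{equation}

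\smallskip
(1) {\it The case where $p$ is odd.}

The sheaf $\cQ_0(x):=\cB_\cQ(x,x/2)$ is preserved by all isometries, and $\cQ\otimes\cQ_0^{-1}$ is multiplicative. Write the corresponding point of $U^\ast(k)\cong W(k)^d$ as $p^j\eta$, with $0\leq j\leq n$ and $\eta\notin pU^\ast(k)$. Choose $u_0\in U(k)$ with $l_\cQ(u_0)=\eta$. Then every isometry which fixes $u_0$ preserves $\cQ$.

Given a frame, identify $U$ with $U(v)$ and write $u_0=(v_0,\zeta)$. The dual map $f^\ast\colon V=V^\ast\to U^\ast$ sends $v_0$ to $\eta$ and kills $v_1,\dots,v_r$. Hence $(v_0,v_1,\dots,v_r)$ is independent. Choose a point $y\in Y_{r+1}^\circ$ over this tuple with $z_{0i}=\zeta_i$ for $1\leq i\leq r$.

A second frame gives a point $y'$ in the same way. By Theorem \ref{trans}, $gy=y'$ for some $g\in O$. By (\ref{lift}), $\tilde g$ defines an isometry of $U$ which fixes $u_0$ and carries the first frame to the second. So $\Gamma$ is transitive on the frames.

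Next, let $\sigma$ be any symmetric $r\times r$ matrix over $\Z/p^n\Z$. Let $y_\sigma$ be obtained from $y$ by adding $\sigma_{ij}$ to $z_{ij}$ for $1\leq i,j\leq r$. Choose $g$ with $gy=y_\sigma$. Then $\tilde g$ fixes $u_0$ and the frame, and $\beta_g(v_i,v_j)=\sigma_{ij}$. By (\ref{detect}), we obtain $p^{nr(r+1)/2}$ distinct elements of $\Gamma$ in the stabilizer, as required.

\smallskip
(2) {\it The case where $p=2$ and $\cQ$ has order $4$.}

By Lemma \ref{refine}, we only have to produce isometries. The last two paragraphs of (1) do this, when we omit $u_0$ and use $Y_r^\circ$.

\smallskip
(3) {\it The case where $\cQ$ is of orthogonal type.}

Again we only have to produce isometries. Since $v_r=w$ is fixed by $O$, the transitivity on frames follows from Theorem \ref{trans} with $m=r-1$.

The element $g_0:={\rm diag}(\tau,1,\dots,1)$ belongs to $O$. We have $\beta_{g_0}(x,y)=x_1y_1$, and so $\beta_{g_0}(w,w)=1$. Choose $y\in Y_{r-1}^\circ$ over $(v_1,\dots,v_{r-1})$. Let $\sigma$ be a symmetric $(r-1)\times(r-1)$ matrix over $\F_2$, and let $\epsilon\in\{0,1\}$. By Theorem \ref{trans}, there is $h\in E$ with $hg_0^\epsilon y=y_\sigma$. The element $g:=hg_0^\epsilon$ fixes $v_1,\dots,v_r$ and satisfies
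\[
\beta_g(v_i,v_j)=\sigma_{ij}\quad(i,j<r),\qquad\beta_g(v_r,v_r)=\epsilon.
\]
By (\ref{detect}), we obtain $2^{r(r-1)/2+1}$ distinct elements of $\Gamma$ in the stabilizer.
\end{proof}

\subsection{Application: the Weil representation}

\begin{cor}\label{weil}
Put $\Pi:=H_c^{\dim U}(U,\cQ)$.
\begin{enumerate}
\item The image of $H\rtimes Aut_U(\cQ)(k)$ in $PGL(\Pi)$ is the image of the whole normalizer of $H$ in $GL(\Pi)$.
\item Suppose that $p$ is odd and that $(-1)^\ast\cQ\cong\cQ$. Then $Aut_U(\cQ)(k)$ acts on $H$ through its quotient $Sp(K)\cong Sp_{2r}(\Z/p^n\Z)$. The representation $\Pi$ is the tensor product of the Heisenberg--Weil representation of $H\rtimes Sp(K)$ and a character of $Aut_U(\cQ)(k)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let ${\rm Aut}_Z(H)$ be the group of automorphisms of $H$ fixing $Z$. The kernel of ${\rm Aut}_Z(H)\to S(\cQ)$ is ${\rm Hom}(K,Z)$. It consists of the inner automorphisms, since the commutator pairing is perfect.

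1. The $p$-group $H$ acts faithfully on $\Pi$, because its center does. By Schur's lemma, the normalizer modulo scalars embeds into ${\rm Aut}_Z(H)$. By Theorem \ref{surj}, the group $H\rtimes Aut_U(\cQ)(k)$ maps onto ${\rm Aut}_Z(H)$.

2. The central element $-1$ of $Aut_U(\cQ)(k)$ gives an involution $\theta\in{\rm Aut}_Z(H)$ which lifts $-1$. The elements $h\in H$ with $\theta(h)=h^{-1}$ form a section of $H\to K$. This section identifies $H$ with the standard Heisenberg group of $K$, and the centralizer of $\theta$ with $Sp(K)$. The group $Aut_U(\cQ)(k)$ acts through this centralizer, and maps onto it by Theorem \ref{surj}. The Heisenberg--Weil representation (\cite{Ge}, \cite{CMS}) and $\Pi$ are thus two extensions of the same irreducible representation of $H$. By Schur's lemma, they differ by a character.
\end{proof}

For example, let $p$ be odd and $r\geq1$. The corollary applies to $\cL(y(x^{p^r}-x))$, for which $K=\F_{p^r}^2$. So the Weil representation of $Sp_{2r}(\F_p)$ is realized, up to a character twist, in $H^2_c$ of the surface $z^p-z=y(x^{p^r}-x)$.

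\section{Arbitrary unipotent groups}

In this section, $U$ is any perfect unipotent commutative group, and quadratic sheaves are not assumed to be isogeneous. The symbols $R$, $\cL$ and $s_c$ refer to the case $n=1$.

\subsection{Representability of $Aut_U(\cQ)$}

\begin{thm}\label{rep}
Let $\cQ$ be a quadratic sheaf on $U$. The presheaf $Aut_U(\cQ)$ is representable by a perfect $k$-scheme if and only if $\dim U\leq1$.
\end{thm}
\begin{proof}
The case $U=0$ is trivial. Let $U=\G$. Over a perfect affine scheme, an endomorphism $\sum a_i\tau^i$ is an automorphism if and only if exactly one $a_i$ is non-zero at each point. As perfect schemes are reduced, the automorphism functor of $\G$ is represented by $\coprod_\Z\G_m^{\rm perf}$. By \cite[Theorem C.2]{Tak}, the inclusion of $Aut_U(\cQ)$ in this functor is representable by a closed immersion. So $Aut_U(\cQ)$ is a scheme.

Let $\dim U\geq2$. By Lemma \ref{iso}, there is a closed immersion $e\colon\G\to U$ with isotropic image. Write
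\[
\cB_\cQ(ey,x)\cong\cL(y\varphi_0(x)),\qquad e^\ast\cQ\cong\cL(\delta y),
\]
with $\varphi_0\colon U\to\G$ and $\delta\in k$. If $\varphi_0\neq0$, put $\varphi:=\varphi_0$. Otherwise, let $\varphi\colon U\to\G$ be any non-zero homomorphism which kills $e(\G)$. In both cases $\varphi e=0$. The operator $a:=\tau-\delta^{p-1}$ kills $\delta$. For $c\in\G^N$, consider the automorphism
\[
T_c:=1+ea^\ast s_ca\varphi
\]
of $U$. On $\G^N\times U$, we have
\[
\cQ(T_cx)\cong\cQ(x)\otimes\cL\bigl((\delta+\varphi_0(x))\cdot a^\ast s_ca\varphi(x)\bigr).
\]
By (\ref{adj}), the last factor is $\cL(a\varphi_0(x)\cdot s_ca\varphi(x))$, which is trivial. So $T_c$ is a point of $Aut_U(\cQ)$ over $\G^N$.

Suppose that $Aut_U(\cQ)$ is a scheme, and let ${\rm Spec}(B)$ be an affine open neighborhood of the identity. Let $\mathcal O_N$ be the local ring of $\G^N$ at the origin. The points $T_c$ give maps $B\to\mathcal O_N$, which are compatible with setting the last coordinate equal to zero. Hence we get a map from $B$ to the perfect ring $\mathcal O_\infty:=\varprojlim\mathcal O_N$. It defines an automorphism $T$ of $U_{\mathcal O_\infty}$ which specializes to $T_c$ over each $\mathcal O_N$.

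Choose $h\in\mathcal O(U)$ such that $h\circ e$ is the coordinate of $\G$. The function $h\circ(T-1)$ lies in $\mathcal O_\infty\otimes_kF$ for some finite dimensional subspace $F\subset\mathcal O(U)$. Therefore $a^\ast s_ca\varphi\in\mathcal O_N\otimes_kF$ for every $N$. This element is a linear combination of the functions $\varphi^{p^i}$, in which some $i\geq N$ occurs. Applying a suitable $k$-linear form on $\mathcal O_N$, we find such a combination in $F$. The $\varphi^{p^i}$ are linearly independent and $N$ is arbitrary, so this contradicts $\dim F<\infty$.
\end{proof}

The theorem holds over any perfect field. Indeed, representability is stable under base change, and the argument for $\dim U\leq1$ is unchanged.

\subsection{Application: algebraic cycles on affine supersingular varieties}

Let $\pi\colon C\to U$ be a connected abelian \'etale covering such that every character of its group defines a quadratic sheaf. Over finite fields, the smooth models of such $C$ are the supersingular varieties of \cite[5.3]{Tak}.

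\begin{thm}\label{cycles}
For every $i$, there is a closed subset $X\subset C$ of codimension at least $\lfloor i/2\rfloor$ such that $H^i_X(C,\Ql)\to H^i(C,\Ql)$ is surjective. It can be taken to be the inverse image of a finite union of cosets of subgroups of $U$. In particular, $H^{2j}(C,\Ql(j))$ is spanned by the classes of algebraic cycles.
\end{thm}
\begin{proof}
Decompose $\pi_\ast\Ql$ into quadratic sheaves and apply Poincar\'e duality. It then suffices to prove the following for each quadratic sheaf $\cQ$. If $H^m_c(U,\cQ)\neq0$, there is a coset $X_0$ of a closed subgroup, of dimension $\lceil m/2\rceil$, such that $H^m_c(U,\cQ)\to H^m_c(X_0,\cQ)$ is injective.

Let $I\subset U$ be a maximal connected isotropic closed subgroup. Let $J$ be the neutral component of the kernel of the map $U\to I^\ast$ defined by $\cB_\cQ$. Then $I\subset J$. For $x\in U(k)$, the restriction of $\cQ$ to $x+I$ is identified with the multiplicative sheaf $(\cQ\otimes\cB_\cQ(x,-))|_I$. Let $X_0$ be the set of $x$ for which this sheaf is trivial. It is empty or a coset of $\ker(U\to I^\ast)$.

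A non-trivial multiplicative sheaf has no compactly supported cohomology (\cite[Lemma 2.10]{Tak}). Applying this to the fibers of $U\to U/I$, we get
\[
R\Gamma_c(U,\cQ)\cong R\Gamma_c(X_0,\cQ).
\]
On a component $x+J$ of $X_0$, the translate of $\cQ$ is a quadratic sheaf on $J$. It is trivial on $I$, and its bimultiplicative sheaf is trivial on $I\times J$. So it descends to a quadratic sheaf $\overline\cQ$ on $J/I$ (\cite[Lemma 2.17 and Corollary 3.5]{Tak}).

By the maximality of $I$, the group $J/I$ has no non-zero connected isotropic subgroup. By Lemma \ref{iso}, either $J=I$, or $J/I\cong\G$ and $\overline\cQ$ is isogeneous. By Theorem \ref{tak}.2, the cohomology is therefore concentrated in degree $m=2\dim I+\dim(J/I)$. Then $\dim X_0=\dim J=\lceil m/2\rceil$.
\end{proof}

\begin{appendices}

\section{A two dimensional example}

We make Theorem \ref{surj} explicit in the smallest case. Let $p$ be odd and
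\[
\cQ:=\cL(y(x^p-x))\quad\text{on }\G^2,
\]
so that $K=\F_p^2$. Consider the automorphisms
\[
g_1(x,y):=\Bigl(x,\ y+\frac{x^p+x}2\Bigr),\qquad g_2(x,y):=(y^{1/p},-x).
\]
The first adds $(x^{2p}-x^2)/2\sim0$ to the function $y(x^p-x)$. The second transforms this function into $xy^{1/p}-xy\sim y(x^p-x)$. So both preserve $\cQ$. On $K$ they act by
\[
\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
which generate $SL_2(\F_p)$. The square of $g_2$ is $-\tau^{-1}$, so $g_2$ has infinite order.

\end{appendices}

\begin{thebibliography}{AFKKZ}

\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, {\it Flexible varieties and automorphism groups}, Duke Math.\ J.\ 162 (2013).

\bibitem[Beg]{Beg} L.~B\'egueri, {\it Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em.\ Soc.\ Math.\ France (N.S.) 4 (1980).

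\bibitem[Bo]{Bo} M.~Boyarchenko, {\it Characters of unipotent groups over finite fields}, Selecta Math.\ 16 (2010), arXiv:0712.2614.

\bibitem[CMS]{CMS} G.~Cliff, D.~McNeilly, F.~Szechtman, {\it Weil representations of symplectic groups over rings}, J.\ London Math.\ Soc.\ 62 (2000).

\bibitem[Da]{Da} S.~Datta, {\it Metric groups attached to biextensions}, arXiv:0809.5082.

\bibitem[GV]{GV} G.~van der Geer, M.~van der Vlugt, {\it Reed--Muller codes and supersingular curves.\ I}, Compositio Math.\ 84 (1992).

\bibitem[Ge]{Ge} P.~G\'erardin, {\it Weil representations associated to finite fields}, J.\ Algebra 46 (1977).

\bibitem[GH]{GH} S.~Gurevich, R.~Hadani, {\it The geometric Weil representation}, arXiv:math/0610818.

\bibitem[IT]{IT} N.~Imai, T.~Tsushima, {\it Geometric construction of Heisenberg--Weil representations for finite unitary groups and Howe correspondences}, arXiv:1812.10226.

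\bibitem[ITT1]{ITT1} T.~Ito, D.~Takeuchi, T.~Tsushima, {\it Factorization of additive polynomials and van der Geer--van der Vlugt curves in characteristic 2}, arXiv:2605.16729.

\bibitem[ITT2]{ITT2} T.~Ito, D.~Takeuchi, T.~Tsushima, {\it Factorizations of linearized polynomials and extremal curves in odd characteristic}, arXiv:2606.18577.

\bibitem[Ni]{Ni} V.~V.~Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math.\ USSR Izv.\ 14 (1980).

\bibitem[St]{St} J.~T.~Stafford, {\it Module structure of Weyl algebras}, J.\ London Math.\ Soc.\ 18 (1978).

\bibitem[Tak]{Tak} D.~Takeuchi, {\it Quadratic $\ell$-adic sheaf and its Heisenberg group}, arXiv preprint, May 2023.

\end{thebibliography}

\end{document}
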